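\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pl}{(-\Delta_p)^s}
\newcommand{\Cw}{\mathcal C_\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Rs}{\mathbb R^N\setminus\{0\}}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\Ls}{L^{p-1}_{sp}(\R^N)}
\newcommand{\Wl}{W^{s,p}_{\rm loc}}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{\large\bf A short construction of the fundamental solutions of the\\ fractional $p$-Laplacian in cones, for all $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
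\maketitle

\begin{abstract}
Biswas and Quaas determined the possible exponents of a positive homogeneous solution of the fractional $p$-Laplace equation in a $C^2$ cone with zero exterior values. They constructed homogeneous eigenfunctions and found the signs of their eigenvalues, and they proved that the solutions exist when $p-1>sp$ or $p=2$. We give a short proof of their main theorem, which also removes this restriction. We regularize the kernel in a scale-invariant way, obtain the profile and its exponent together from Schauder's theorem, and pass to the limit. The argument is the same for all $N\ge2$, $0<s<1$ and $p>1$.
\end{abstract}

\section{Introduction}

Near a conical boundary point, positive solutions of an elliptic equation are modelled on homogeneous solutions in the cone. Such solutions are well understood for the $p$-Laplacian \cite{Tolksdorf,PV}, for fully nonlinear equations \cite{ASS}, for the fractional Laplacian \cite{BB} and for uniformly elliptic integral operators \cite{NPQ}. The fractional $p$-Laplacian was treated recently by Biswas and Quaas \cite{BQ}. This note gives a simpler proof of their main theorem and extends its existence statement to all values of the parameters.

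Fix $N\ge2$, $0<s<1$ and $p>1$, and put
\[
\pl u(x):=\mathrm{P.V.}\int_{\R^N}\frac{\Psi(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,\qquad \Psi(t):=|t|^{p-2}t,\quad\Psi(0):=0 .
\]
Given a $C^2$ domain $\omega\subset\Sp$ with $\overline\omega\ne\Sp$, let $\Cw:=\{t\theta:\ t>0,\ \theta\in\omega\}$ and consider
\begin{equation}\label{mp}
\pl u=0\ \text{ in }\Cw,\qquad u=0\ \text{ in }\R^N\setminus\Cw .
\end{equation}
We keep the terminology of \cite{BQ}. The set $\mathcal S_\beta(\omega)$ consists of the nonnegative $(-\beta)$-homogeneous functions $v\in C(\Rs)\cap\Ls$ that are positive in $\Cw$ and satisfy $\pl v\ge0$ there in the viscosity sense (see Section~\ref{sec:prel}). The extremal exponents are
\[
\beta^+:=\sup\{\beta>0:\ \mathcal S_\beta(\omega)\ne\emptyset\},\qquad
\beta^-:=\inf\big\{\beta\in(-\tfrac{sp}{p-1},0]:\ \mathcal S_\beta(\omega)\ne\emptyset\big\}.
\]
Let $U\in C(\Rs)\cap\Ls$ be $(-\beta)$-homogeneous, positive in $\Cw$ and zero elsewhere. If $\mu\in\R$ and
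\begin{equation}\label{eq:eig}
\pl U=\mu|x|^{-sp}U^{p-1}\quad\text{in }\Cw
\end{equation}
in the viscosity sense, we call $(\mu,U)$ a \emph{homogeneous eigenpair} with exponent $\beta$. If also $\mu=0$ and $\beta\ne0$, we call $U$ a \emph{fundamental solution} of \eqref{mp}.

\begin{theorem}\label{mt}
For all $N\ge2$, $0<s<1$ and $p>1$, the following hold.
\begin{itemize}
\item[(a)] The set defining $\beta^+$ is nonempty and $0<\beta^+<\frac N{p-1}$. Moreover, $\beta^+\ge\frac{N-sp}{p-1}$ when $N>sp$.
\item[(b)] Each $\beta\in(0,\frac N{p-1})$ is the exponent of a homogeneous eigenpair. For any eigenpair with this exponent, $\mu>0$ when $\beta<\beta^+$, and $\mu<0$ when $\beta>\beta^+$.
\item[(c)] The only positive exponent that a fundamental solution of \eqref{mp} can have is $\beta^+$.
\item[(d)] There exists a fundamental solution $\Phi^+$ with exponent $\beta^+$.
\end{itemize}
\end{theorem}

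This is \cite[Theorem~1.1]{BQ}, except that part (d) is proved there only for $p-1>sp$ or $p=2$. In the remaining cases it is reduced in \cite[Section~8]{BQ} to a separation property, which is left open. Our proof applies equally to negative exponents and gives the following statement, to be compared with \cite[Theorem~1.3]{BQ}.

\begin{theorem}\label{thm:neg}
For all $N\ge2$, $0<s<1$ and $p>1$, we have $-\frac{sp}{p-1}<\beta^-<0$. There is a fundamental solution $\Phi^-$ with exponent $\beta^-$, and there is none with any other negative exponent. Each $\beta\in(-\frac{sp}{p-1},0)$ is the exponent of a homogeneous eigenpair. For any eigenpair with this exponent, $\mu>0$ when $\beta>\beta^-$, and $\mu<0$ when $\beta<\beta^-$.
\end{theorem}

The hard step in \cite{BQ} is to show that an eigenvalue at $\beta^+$ vanishes. If it were positive, a perturbation $|x|^{-\e}U^a$ of the eigenfunction would be a supersolution with a larger exponent. Checking this requires a delicate error estimate, which is the source of the condition $p-1>sp$.

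We avoid this step by treating the exponent as an unknown. We replace the kernel by
\begin{equation}\label{eq:Ke}
K_\e(x,y):=\big(|x-y|^2+\e^2|x||y|\big)^{-\frac{N+sp}2},\qquad 0<\e\le1,
\end{equation}
which has the same behaviour under rotations, dilations and inversion. The regularized equation says that each value of $U$ is a nonlinear mean of $U$, and taking this mean is a compact operation. One application of Schauder's theorem then gives an eigenpair, either with prescribed $\beta$ or with $\mu=0$. The equality $\mu=0$ is of course kept as $\e\to0$. Once a fundamental solution is known, a short comparison identifies its exponent and gives the signs of all eigenvalues.

\medskip
\noindent\textbf{Novelty and related work.} The formulation of the theorems is due to \cite{BQ}, and so are their conclusions, apart from the existence of $\Phi^\pm$ when $p-1\le sp$ and $p\ne2$. As far as we know, that case and the construction below are new. The proof does without the minimal solutions, global continuation, weak Harnack inequality, higher H\"older regularity and perturbation estimates of \cite{BQ}. It also needs neither the strong comparison principle of \cite{LW} nor the boundary Harnack inequality of \cite{Nystrom}. We do not address uniqueness of the profiles, and we do not reprove the applications given in \cite{BQ}.

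Several ingredients are borrowed. Finding a positive eigenvector as a fixed point of a normalized map is classical \cite{KR}, and adjusting the exponent through an auxiliary eigenvalue is the strategy of Porretta and V\'eron \cite{PV} for the $p$-Laplacian. Regularized kernels, and the evaluation of radial powers by inversion, appear in Frank and Seiringer \cite{FS}; see also \cite{BMS,DQ2}. We use the discrete Picone inequality \cite{Amghibech,BF} and a compactness argument in the manner of \cite{BBM}. The comparison of different homogeneities adapts the argument known in the local case \cite{Tolksdorf}. Lemma~\ref{lem:boundary} is a version of \cite[Lemma~3.2]{BQ}, with barriers of the kind used in \cite{IMS,DQ}. The observation that homogeneity excludes critical points of touching functions is taken from \cite[Lemma~2.8]{BQ}.

Apart from Schauder's theorem and basic analysis, we quote only four standard facts, listed in Section~\ref{sec:tools}. None of them concerns cones or homogeneous functions, and no result of \cite{BQ} is assumed.

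Section~\ref{sec:prel} fixes the notation and the tools, and Section~\ref{sec:non} compares different exponents. The construction is carried out in Section~\ref{sec:eig}. Theorems~\ref{mt} and~\ref{thm:neg} are deduced in Sections~\ref{sec:plus} and~\ref{sec:minus}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation, weak solutions and viscosity solutions}
We abbreviate
\[
\delta u:=u(x)-u(y),\qquad K(x,y):=|x-y|^{-N-sp},\qquad d(x):=\dist(x,\R^N\setminus\Cw),\qquad J:=\big(-\tfrac{sp}{p-1},\tfrac N{p-1}\big).
\]
Double integrals are taken with respect to $dx\,dy$. The tail space $\Ls$ is defined by the condition $\int|u|^{p-1}(1+|y|)^{-N-sp}dy<\infty$. We say that $U\ge0$ \emph{has exponent} $\beta$ if $U(x)=|x|^{-\beta}u(x/|x|)$ with $u$ bounded and measurable on $\Sp$. Unless it vanishes a.e., such a function lies in $\Ls$ exactly when $\beta\in J$.

Let $\Omega\subset\R^N$ be open and $f\in L^\infty_{\rm loc}(\Omega)$. We say that $\pl u\ge f$ \emph{weakly} in $\Omega$ if $u\in\Wl(\Omega)\cap\Ls$ and
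\[
\E(u,\phi):=\frac12\iint\Psi(\delta u)\,\delta\phi\,K\ \ge\ \int f\phi\qquad\text{for all }0\le\phi\in C_c^\infty(\Omega).
\]
By mollification, this extends to every \emph{test function} in $\Omega$, by which we mean a nonnegative $\phi\in W^{s,p}(\R^N)$ vanishing outside a compact subset of $\Omega$.

For $u\in C(\Omega)\cap\Ls$ and $f\in C(\Omega)$, we say that $\pl u\ge f$ in the \emph{viscosity} sense \cite{KKL,BQ} if $\pl\varphi_r(x_0)\ge f(x_0)$ whenever an admissible $\varphi\in C^2(B_r(x_0))$ touches $u$ from below at $x_0$ in a ball $B_r(x_0)\subset\Omega$. Here $\varphi_r$ equals $\varphi$ in that ball and $u$ outside it. Every $\varphi$ is admissible unless $p\le\frac2{2-s}$ and $\nabla\varphi(x_0)=0$. In that case the critical point must be isolated and $\varphi$ must belong to the class $C^2_\alpha$ of \cite{KKL} for some $\alpha>\frac{sp}{p-1}$; the form of this condition plays no role below. In both senses, subsolutions and solutions are defined in the usual way.

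\subsection{The toolbox}\label{sec:tools}
\begin{itemize}
\item[\textbf{(K1)}] \textbf{From viscosity to weak inequalities} \cite[Theorem~1.2]{KKL}. If $u\in C(\Omega)\cap\Ls$ satisfies $\pl u\ge0$ in $\Omega$ in the viscosity sense, then it does so weakly. The same holds for $\pl u\le0$.
\item[\textbf{(K2)}] \textbf{Principal values} \cite[Lemma~3.6]{KKL}. If $\varphi\in C^2(\Omega)$ has no critical points, then $\mathrm{P.V.}\int_{B_\rho(x)}\Psi(\delta\varphi)K\,dy$ exists and tends to $0$ as $\rho\to0$, locally uniformly in $x\in\Omega$.
\item[\textbf{(K3)}] \textbf{Interior continuity} \cite[Theorem~5.4]{IMS}. If $u\in L^\infty(\R^N)$ and $\pl u=f$ weakly in $\Omega$ with $f\in L^\infty_{\rm loc}(\Omega)$, then $u$ has a representative that is continuous in $\Omega$.
\item[\textbf{(K4)}] \textbf{Torsion functions.} Let $D$ be a ball or an annulus. Its torsion function is the unique $\psi\in W^{s,p}(\R^N)$ vanishing outside $D$ such that $\E(\psi,\phi)=\int\phi$ for all $\phi\in W^{s,p}(\R^N)$ vanishing outside $D$. It is radial and continuous, and
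\[
c\,\dist(x,\partial D)^s\le\psi(x)\le C\,\dist(x,\partial D)^s\qquad\text{in }D
\]
for some $c,C>0$. Continuity and the upper bound are \cite[Theorems~1.1 and~4.4]{IMS}. The lower bound is given by the strong minimum principle and Hopf's lemma of \cite{DQ} (see Theorem~1.5 there).
\end{itemize}

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:basic}
Let $u,w\in\Wl(\Omega)\cap\Ls$.
\begin{itemize}
\item[(i)] Suppose that $u\le w$ outside a compact subset of $\Omega$, so that $\phi:=(u-w)^+$ is a test function. If $\E(u,\phi)\le\E(w,\phi)$, then $u\le w$ a.e.
\item[(ii)] If $w=u$ in $\Omega$, then for every test function $\phi$ in $\Omega$,
\[
\E(w,\phi)=\E(u,\phi)+\int_\Omega\phi(x)\int_{\R^N\setminus\Omega}\big[\Psi(u(x)-w(y))-\Psi(u(x)-u(y))\big]K\,dy\,dx .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $[\Psi(\delta u)-\Psi(\delta w)]\,\delta\phi\,K$ is nonnegative, and it is positive where $\phi(x)>0=\phi(y)$. Its integral is at most $0$, so $\phi=0$ a.e.

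(ii) The integrands of the two forms differ only when exactly one of $x,y$ lies in $\Omega$.
\end{proof}

\begin{lemma}\label{lem:visc}
Let $U\ge0$ have exponent $\beta\in J\setminus\{0\}$ and be continuous and positive in $\Cw$. If $f\in C(\Cw)$ and $\pl U=f$ weakly in $\Cw$, then the equation holds in the viscosity sense.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ touches $U$ from below at $x_0$ in $B_r(x_0)$ and that $\pl\varphi_r(x_0)<f(x_0)$. Differentiating $\varphi(tx_0)-t^{-\beta}U(x_0)$ at its local maximum $t=1$ gives $\nabla\varphi(x_0)\cdot x_0=-\beta U(x_0)\ne0$. For $0<\rho<r$ and $\tau\in[0,1]$, set
\[
W_\tau(x):=\varphi(x)-|x-x_0|^2+\tau\ \text{ in }B:=B_\rho(x_0),\qquad W_\tau:=U\ \text{ outside }B .
\]
We have $W_0\ge\varphi_r$ outside $B$. By (K2), the contributions of $B$ to $\pl W_0(x_0)$ and $\pl\varphi_r(x_0)$ tend to $0$ with $\rho$. We may therefore fix $\rho$ such that $\nabla W_0\ne0$ in $B$ and $\pl W_0(x_0)<f(x_0)$.

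The truncated integrals defining $\pl W_\tau(x)$ are continuous in $(x,\tau)\in B\times[0,1]$, and by (K2) they converge locally uniformly. Hence $\pl W_\tau(x)$ is continuous in $(x,\tau)$. Symmetrizing the truncated integrals also gives $\E(W_\tau,\phi)=\int\phi\,\pl W_\tau$ for $\phi\in C_c^\infty(B)$. So there is a ball $B'\subset B$ centred at $x_0$ in which $\pl W_\tau\le f$ weakly for all small $\tau>0$. For small $\tau$ we also have $W_\tau\le U$ outside $B_{\sqrt\tau}(x_0)\Subset B'$. Lemma~\ref{lem:basic}(i) gives $W_\tau\le U$ a.e., which is false near $x_0$. The argument for functions touching from above is symmetric.
\end{proof}

\section{Boundary behaviour and a nonexistence principle}\label{sec:non}

\begin{lemma}\label{lem:boundary}
Let $U\ge0$ have exponent $\beta\in J$ and be continuous in $\Cw$, and let $\Lambda\ge0$.
\begin{itemize}
\item[(a)] If $U\not\equiv0$ in $\Cw$ and $\pl U\ge-\Lambda|x|^{-sp}U^{p-1}$ weakly in $\Cw$, then $U\ge c\,d^s$ on $\omega$ for some $c>0$.
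\item[(b)] If $U=0$ outside $\Cw$ and $\pl U\le\Lambda|x|^{-sp}U^{p-1}$ weakly in $\Rs$, then $U\le C\,d^s$ on $\omega$ for some $C>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $r\in(0,\frac1{10})$ such that $\Cw$ has interior and exterior tangent balls of radius $r$ at each boundary point $\xi$ with $\frac12\le|\xi|\le2$. Fix $x\in\omega$. No constant below depends on $x$.

(a) After multiplying $U$ by a constant, we have $U\ge1$ on a ball $B\subset\Cw\setminus B_3(0)$. The point $x$ lies in a ball of radius $r$ contained in $\Cw$, at distance $\min\{d(x),r\}$ from its boundary. Shrink that ball by the factor $\frac12$ about $x$. This gives a ball $D\Subset\Omega:=\Cw\cap B_2(0)$ of radius $r/2$, whose torsion function satisfies $\psi(x)\ge c\,d(x)^s$ by (K4).

Let $\eta>0$ satisfy $\eta\max\psi\le\frac12$, and put $W:=\eta\psi+\one_B$ and $\phi:=(W-U)^+$. Then $\phi=0$ outside $D$, and $U<\eta\psi$ where $\phi>0$. Since $\Psi(\eta\psi-1)-\Psi(\eta\psi)\le-2^{1-p}$, Lemma~\ref{lem:basic}(ii) and the inequality for $U$ give
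\[
\E(W,\phi)\le(\eta^{p-1}-c)\int\phi,\qquad \E(U,\phi)\ge-C\eta^{p-1}\int\phi .
\]
For a small fixed $\eta$, Lemma~\ref{lem:basic}(i) yields $U(x)\ge\eta\psi(x)\ge c\,\eta\,d(x)^s$.

(b) As $U$ is bounded on $\omega$, we may assume $d(x)<r$. Let $B_r(z)$ be the exterior ball at a boundary point nearest to $x$. Then $|x-z|=r+d(x)$ and $\Omega:=B_{3r}(z)\subset B_{1/2}(x)$. Let $\psi$ be the torsion function of $B_{4r}(z)\setminus\overline{B_r(z)}$. By (K4), for large $M$ the function $\phi:=(U\one_\Omega-M\psi)^+$ vanishes outside $B_{2r}(z)\setminus\overline{B_r(z)}$. Lemma~\ref{lem:basic}(ii) gives $\E(U\one_\Omega,\phi)\le C\int\phi$ with $C$ independent of $M$, whereas $\E(M\psi,\phi)=M^{p-1}\int\phi$. For a large fixed $M$, Lemma~\ref{lem:basic}(i) yields $U(x)\le M\psi(x)\le CM\,d(x)^s$.
\end{proof}

\begin{proposition}\label{prop:non}
If there is a homogeneous eigenpair $(\mu,U)$ with exponent $\beta\ne0$ and $\mu\le0$, then $\mathcal S_\gamma(\omega)=\emptyset$ whenever $\gamma/\beta>1$.
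\end{proposition}

\begin{proof}
The function $U$ satisfies $\pl U\le0$ in the viscosity sense in all of $\Rs$. Indeed, if $\varphi$ touches it from above at $x_0\notin\Cw$, then $\varphi_r\ge0=\varphi_r(x_0)$, so $\pl\varphi_r(x_0)\le0$.

Suppose that $v\in\mathcal S_\gamma(\omega)$. By (K1), the inequalities for $U$ and $v$ hold weakly. By Lemma~\ref{lem:boundary}, we may multiply $v$ by a constant so that $U\le v$ on $\Sp$. Since $\gamma/\beta>1$, we then have $U\le v$ wherever $|x|^{-\beta}\ge1$. Thus, for $\tau>0$, the function $\phi:=(U-v-\tau)^+$ vanishes outside
\[
\{x\ne0:\ |x|^{-\beta}\le1,\ U(x)\ge\tau\},
\]
which is a compact subset of $\Cw$. As $\E(U,\phi)\le0\le\E(v+\tau,\phi)$, Lemma~\ref{lem:basic}(i) gives $U\le v+\tau$. Letting $\tau\to0$, we find $0<U(\theta)\le t^{\beta-\gamma}v(\theta)$ for $\theta\in\omega$ and all $t>0$. This is impossible because $\beta\ne\gamma$.
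\end{proof}

\section{Homogeneous eigenfunctions}\label{sec:eig}

\subsection{The regularized problem}
Let $L_\e$ and $\E_\e$ denote $\pl$ and $\E$ with $K$ replaced by the kernel $K_\e\le K$ of \eqref{eq:Ke}. For $\theta\in\Sp$ we have
\[
|\theta-y|^2+\e^2|y|\ge\tfrac14\e^2(1+|y|)^2\ge\e^2|y|,
\]
and replacing $\theta$ by $\theta'\in\Sp$ changes the left-hand side by at most $2|\theta-\theta'||y|$. Hence
\begin{equation}\label{eq:kernel}
K_\e(\theta,y)\le C_\e(1+|y|)^{-N-sp},\qquad K_\e(\theta,y)\le e^{C_\e|\theta-\theta'|}K_\e(\theta',y).
\end{equation}
If $U$ has exponent $\beta\in J$, the integral $L_\e U(x)$ therefore converges absolutely for $x\ne0$, and it is homogeneous of degree $-\beta(p-1)-sp$. By Fubini's theorem, $\E_\e(U,\phi)=\int\phi\,L_\e U$ for every bounded $\phi$ with compact support in $\Rs$.

To $\beta\in J$ and a positive $u\in C(\overline\omega)$ we associate the function
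\[
U(x):=|x|^{-\beta}u(x/|x|)\ \text{ in }\Cw,\qquad U:=0\ \text{ outside }\Cw .
\]
We call $(\beta,\mu,u)$ an \emph{$\e$-solution} if $\max u=1$ and
\begin{equation}\label{eq:reg}
\int_{\R^N}\Psi\Big(1-\frac{U(y)}{u(\theta)}\Big)K_\e(\theta,y)\,dy=\mu\qquad\text{for all }\theta\in\overline\omega .
\end{equation}
By homogeneity, and because $L_\e U\le0$ wherever $U=0$, this implies
\begin{equation}\label{eq:reg2}
L_\e U\le\mu|x|^{-sp}U^{p-1}\ \text{ in }\Rs,\qquad\text{with equality in }\Cw .
\end{equation}

\begin{lemma}\label{lem:fix}
Let $I\subset J$ be a compact interval, possibly a single point, and let $P_I:\R\to I$ be the nearest-point projection. For each $\e\in(0,1]$ there is an $\e$-solution with $\beta=P_I\big((1+\mu)\beta\big)$.
\end{lemma}

\begin{proof}
The function $g(t):=1-\Psi(1-t)$ increases strictly from $0$ to $\infty$ on $[0,\infty)$. It is asymptotic to $(p-1)t$ at $0$ and to $t^{p-1}$ at $\infty$, so
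\[
c(k):=\inf_{t>0}\frac{g(kt)}{g(t)}>1\qquad\text{for }k>1 .
\]
Also $c(k)\to\infty$ as $k\to\infty$, since $c(2^n)\ge c(2)^n$.

Given $(\beta,w)\in I\times C(\overline\omega)$, let $u:=e^{w-\max w}$, let $U$ be the associated function, and set
\[
G(\theta,m):=\int_{\R^N}g\Big(\frac{U(y)}m\Big)K_\e(\theta,y)\,dy\quad(m>0),\qquad \lambda:=\max_{\theta\in\overline\omega}G(\theta,1)>0 .
\]
As $m$ increases, $G(\theta,m)$ decreases strictly from $\infty$ to $0$. So there is a unique $m(\theta)>0$ with $G(\theta,m(\theta))=\lambda$, and $\max_{\overline\omega}m=1$ by the choice of $\lambda$. The number $\mu:=\int K_\e(\theta,y)\,dy-\lambda$ does not depend on $\theta$. Define
\[
T(\beta,w):=\big(P_I((1+\mu)\beta),\ \log m\big).
\]
By dominated convergence, $G$ is jointly continuous in $(\beta,w,\theta,m)$. Hence $\lambda$ is continuous in $(\beta,w)$ and, by strict monotonicity, $m(\theta)$ is jointly continuous in $(\beta,w,\theta)$. Thus $T$ maps $I\times C(\overline\omega)$ continuously into itself.

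If $m(\theta)\ge k\,m(\theta')$ with $k>1$, then \eqref{eq:kernel} gives
\[
\lambda=G(\theta',m(\theta'))\ge c(k)\,G(\theta',m(\theta))\ge c(k)\,e^{-C_\e|\theta-\theta'|}\lambda ,
\]
that is, $C_\e|\theta-\theta'|\ge\log c(k)$. Taking $k$ close to $1$ shows that the functions $\log m$ are equicontinuous. Taking $k$ large shows that they are uniformly bounded. So $T$ has relatively compact range, and Schauder's theorem gives a fixed point. At that point $u=m$, and the equation $G(\theta,u(\theta))=\lambda$ is \eqref{eq:reg}.
\end{proof}

\subsection{Bounds for the eigenvalues}
We first evaluate $L_\e$ on $v_\beta(x):=|x|^{-\beta}$, $\beta\in J$, at a point $\theta\in\Sp$. The inversion $y\mapsto y/|y|^2$ has Jacobian $|y|^{-2N}$. It multiplies $K_\e(\theta,y)$ by $|y|^{N+sp}$ and $\Psi(1-|y|^{-\beta})$ by $-|y|^{\beta(p-1)}$. Applying it to the integral over the unit ball, we get
\begin{equation}\label{eq:radial}
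L_\e v_\beta(\theta)=\int_{|y|>1}h_\beta(|y|)\,K_\e(\theta,y)\,dy,\qquad h_\beta(t):=\Psi(1-t^{-\beta})\big(1-t^{\beta(p-1)+sp-N}\big).
\end{equation}
Locally uniformly in $\beta\in J$, we have $h_\beta(t)=O((t-1)^p)$ near $t=1$, and $h_\beta(t)=O(t^\sigma)$ at infinity for some $\sigma<sp$. Therefore
\[
R(\beta):=\int_{|y|>1}\big|h_\beta(|y|)\big|\,K(\theta,y)\,dy
\]
is finite and continuous on $J$. It does not depend on $\theta$, it vanishes at $\beta=0$, and $|L_\e v_\beta(\theta)|\le R(\beta)$.

Now let $(\beta,\mu,u)$ be an $\e$-solution, and choose $\theta_0\in\overline\omega$ with $u(\theta_0)=1$. Subtracting $L_\e v_\beta(\theta_0)$ from \eqref{eq:reg} gives
\begin{equation}\label{eq:max}
\int_{\R^N}\big[\Psi(1-U(y))-\Psi(1-|y|^{-\beta})\big]K_\e(\theta_0,y)\,dy\le\mu+R(\beta).
\end{equation}
The integrand is nonnegative, because $U\le v_\beta$.

\begin{lemma}\label{lem:bounds}
There are continuous functions $\mu_*,\mu^*:J\to\R$, independent of $\e$, such that every $\e$-solution satisfies $\mu_*(\beta)\le\mu\le\mu^*(\beta)$. Moreover, $\mu_*(0)>0$, and $\mu^*$ tends to $-\infty$ at both ends of $J$.
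\end{lemma}

\begin{proof}
For the lower bound, keep only the integral over $B_1(0)\setminus\Cw$ in \eqref{eq:max}. This gives
\[
\mu\ge\mu_*(\beta):=5^{-\frac{N+sp}2}\int_{B_1(0)\setminus\Cw}\big[1-\Psi(1-|y|^{-\beta})\big]\,dy-R(\beta),
\]
and $\mu_*(0)>0$ since $\overline\omega\ne\Sp$.

For the upper bound, fix $0\le\zeta\in C_c^\infty(\Cw\cap\{1<|x|<2\})$ with $\int\zeta^p|x|^{-sp}=1$. Let $\chi:=\zeta^p/U^{p-1}$, with $\chi:=0$ where $\zeta=0$. The function $(a,b)\mapsto a^p/b^{p-1}$ is convex and $1$-homogeneous, hence subadditive. Thus $\chi(x)\le\chi(y)+|\delta\zeta|^p/(\delta U)^{p-1}$ when $\delta U>0$. By symmetry, we obtain Picone's inequality $\Psi(\delta U)\,\delta\chi\le|\delta\zeta|^p$.

Let $A:=\{\frac12\le|x|\le3\}$. Multiply \eqref{eq:reg2} by $\chi$, integrate, and symmetrize over $A\times A$:
\[
\mu\le\frac12\iint|\delta\zeta|^pK+\int_{\supp\zeta}\zeta(x)^p\int_{\R^N\setminus A}\Psi\Big(1-\frac{U(y)}{U(x)}\Big)K_\e(x,y)\,dy\,dx .
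\]
In the last integral $K_\e(x,y)$ is comparable to $(1+|y|)^{-N-sp}$, uniformly in $\e$. Also $\Psi(1-t)\le2-(t/2)^{p-1}$ for $t\ge0$. Using polar coordinates in $y$, we find
\[
\mu\le C-c\,Q(\beta)\int\chi\int_\omega u^{p-1},\qquad Q(\beta):=\int_{(0,\frac12)\cup(3,\infty)}\frac{t^{N-1-\beta(p-1)}}{(1+t)^{N+sp}}\,dt ,
\]
with positive constants independent of $\e$, $\beta$ and $u$. By the Cauchy--Schwarz inequality,
\[
\Big(\int\zeta^p\Big)^2\le\int\chi\int\zeta^pU^{p-1}\le C\int\chi\int_\omega u^{p-1}.
\]
Hence $\mu\le\mu^*(\beta):=C-c'Q(\beta)$ for some $c'>0$. Finally, $Q$ is continuous on $J$ and tends to $\infty$ at both ends.
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop:limit}
Let $(\beta_j,\mu_j,u_j)$ be $\e_j$-solutions, with $\e_j\to0$ and $\beta_j\to\beta\in J\setminus\{0\}$. Then there is a homogeneous eigenpair $(\mu,U)$ with exponent $\beta$ such that $\mu_j\to\mu$ along a subsequence.
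\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bounds} we may assume that $\mu_j\to\mu$. Choose $[a,b]\subset J$ containing all $\beta_j$. The associated functions satisfy
\begin{equation}\label{eq:dom}
0\le U_j\le v_a+v_b\in\Ls .
\end{equation}

\emph{Step 1: an energy bound.} Let $F\subset\Rs$ be compact. Take $\zeta\in C_c^\infty(\Rs)$ with $\zeta\ge0$ and $\zeta=1$ on $F$, and let $A\subset\Rs$ be a compact neighbourhood of $\supp\zeta$. By \eqref{eq:reg2},
\[
\E_{\e_j}(U_j,U_j\zeta^p)=\mu_j\int|x|^{-sp}U_j^p\zeta^p\le C .
\]
By \eqref{eq:dom}, the pairs outside $A\times A$ contribute a bounded amount to the left-hand side. For $x,y\in A$ with $\zeta(x)\ge\zeta(y)$, write $\delta(U_j\zeta^p)=\zeta(x)^p\delta U_j+U_j(y)\,\delta(\zeta^p)$. The last term is bounded by $C\zeta(x)^{p-1}|\delta\zeta|$, so Young's inequality gives
\[
\Psi(\delta U_j)\,\delta(U_j\zeta^p)\ge\tfrac12\zeta(x)^p|\delta U_j|^p-C|\delta\zeta|^p .
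\]
The case $\zeta(x)<\zeta(y)$ is symmetric. Since $\iint|\delta\zeta|^pK<\infty$, we conclude that
\begin{equation}\label{eq:energy}
\sup_j\iint_{F\times F}|\delta U_j|^pK_{\e_j}<\infty .
\end{equation}

\emph{Step 2: the limit and its equation.} Let $A_1:=\{1<|x|<2\}$, and for $0<\rho<\frac12$ let $U_j^\rho(x)$ be the mean of $U_j$ over $B_\rho(x)$. If $\e_j\le\rho$, then $K_{\e_j}\ge c\rho^{-N-sp}$ for $x\in A_1$ and $|x-y|<\rho$. Jensen's inequality and \eqref{eq:energy} then give $\|U_j-U_j^\rho\|_{L^p(A_1)}\le C\rho^s$. For fixed $\rho$, the functions $U_j^\rho$ are uniformly bounded and equicontinuous on $\overline{A_1}$. Hence $(U_j)$ is totally bounded in $L^p(A_1)$, and a subsequence converges a.e.\ in $A_1$. By homogeneity, it converges a.e.\ in $\R^N$ to a function $U$ that has exponent $\beta$ and vanishes outside $\Cw$. By \eqref{eq:energy} and Fatou's lemma, $U\in\Wl(\Rs)$.

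Let $\phi\in C_c^\infty(\Rs)$. For small $\rho$, H\"older's inequality and \eqref{eq:energy} show that the region $|x-y|\le\rho$ contributes $O(\rho^{1-s})$ to $\E_{\e_j}(U_j,\phi)$, uniformly in $j$, and likewise to $\E(U,\phi)$. In the region $|x-y|>\rho$, dominated convergence applies by \eqref{eq:dom}. So $\E_{\e_j}(U_j,\phi)\to\E(U,\phi)$, and \eqref{eq:reg2} yields
\begin{equation}\label{eq:lim}
\pl U\le\mu|x|^{-sp}U^{p-1}\ \text{ weakly in }\Rs,\qquad\text{with equality in }\Cw .
\end{equation}

\emph{Step 3: the limit is nontrivial.} Choose $\theta_j$ with $u_j(\theta_j)=1$; we may assume $\theta_j\to\theta$. If $U=0$ a.e., Fatou's lemma in \eqref{eq:max} gives
\[
\int_{\R^N}\frac{1-\Psi(1-|y|^{-\beta})}{|\theta-y|^{N+sp}}\,dy\le\mu+R(\beta).
\]
But the numerator is nonnegative and tends to $1$ as $y\to\theta$, so the integral is infinite.

\emph{Step 4: continuity and positivity.} For each ball $B\Subset\Cw$, \eqref{eq:lim} and Lemma~\ref{lem:basic}(ii) show that (K3) applies to $U\one_B$ in $B$. Thus $U$ has a representative that is continuous in $\Cw$ and zero elsewhere, and this representative still has exponent $\beta$. Lemma~\ref{lem:boundary}, with $\Lambda=|\mu|$, gives $c\,d^s\le U\le C\,d^s$ on $\omega$. So $U$ is positive in $\Cw$ and continuous in $\Rs$. By Lemma~\ref{lem:visc}, it solves \eqref{eq:eig} in the viscosity sense.
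\end{proof}

\section{The fundamental solution \texorpdfstring{$\Phi^+$}{Phi+}}\label{sec:plus}

\begin{proof}[Proof of Theorem~\ref{mt}]
By Lemma~\ref{lem:bounds}, there are $0<b_1<b_2<\frac N{p-1}$ with
\begin{equation}\label{eq:ends}
\mu_*(b_1)>0>\mu^*(b_2).
\end{equation}
Take the $\e$-solution given by Lemma~\ref{lem:fix} for $I=[b_1,b_2]$. If $\mu>0$, the relation $\beta=P_I((1+\mu)\beta)$ forces $\beta=b_2$. If $\mu<0$, it forces $\beta=b_1$. Both cases contradict \eqref{eq:ends}, so $\mu=0$. Choose $\e_j\to0$ along which the exponents converge. Proposition~\ref{prop:limit} gives a fundamental solution $\Phi^+$ whose exponent lies in $[b_1,b_2]$.

Any fundamental solution with exponent $\beta>0$ belongs to $\mathcal S_\beta(\omega)$, while $\mathcal S_\gamma(\omega)=\emptyset$ for $\gamma>\beta$ by Proposition~\ref{prop:non}. Hence $\beta=\beta^+$. This proves (c), (d) and the first assertion of (a).

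If $N>sp$ and $\beta=\frac{N-sp}{p-1}$, then $h_\beta\equiv0$ in \eqref{eq:radial}, so $\E_\e(v_\beta,\phi)=0$ for all $\phi\in C_c^\infty(\Cw)$. By dominated convergence, $\E(v_\beta,\phi)=0$. Lemma~\ref{lem:visc} shows that $v_\beta\in\mathcal S_\beta(\omega)$, which completes (a).

For (b), Lemma~\ref{lem:fix} with $I=\{\beta\}$ and Proposition~\ref{prop:limit} give an eigenpair with exponent $\beta$. Let $(\mu,U)$ be any such eigenpair. If $\mu\ge0$, then $U\in\mathcal S_\beta(\omega)$, so $\beta\le\beta^+$. If $\mu\le0$, then $\beta\ge\beta^+$ by Proposition~\ref{prop:non}, because $\Phi^+\in\mathcal S_{\beta^+}(\omega)$. These two implications are the required sign rule.
\end{proof}

\section{The exponent \texorpdfstring{$\beta^-$}{beta-}}\label{sec:minus}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Choose $-\frac{sp}{p-1}<b_2<b_1<0$ satisfying \eqref{eq:ends}, and apply Lemma~\ref{lem:fix} with $I=[b_2,b_1]$. Again $\mu>0$ forces $\beta=b_2$ and $\mu<0$ forces $\beta=b_1$. So $\mu=0$, and Proposition~\ref{prop:limit} gives a fundamental solution $\Phi^-$ with exponent in $I$. A fundamental solution with exponent $\beta<0$ lies in $\mathcal S_\beta(\omega)$, and $\mathcal S_\gamma(\omega)=\emptyset$ for $\gamma<\beta$ by Proposition~\ref{prop:non}. Hence $\beta=\beta^-$.

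Eigenpairs with a given exponent $\beta\in(-\frac{sp}{p-1},0)$ are obtained from $I=\{\beta\}$. For any eigenpair with this exponent, $\mu\ge0$ implies $\beta\ge\beta^-$ by definition. Likewise $\mu\le0$ implies $\beta\le\beta^-$ by Proposition~\ref{prop:non}, because $\Phi^-\in\mathcal S_{\beta^-}(\omega)$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Amghibech} S. Amghibech, On the discrete version of Picone's identity, \emph{Discrete Appl. Math.} \textbf{156} (2008), 1--10.
\bibitem{ASS} S. N. Armstrong, B. Sirakov, C. K. Smart, Singular solutions of fully nonlinear elliptic equations and applications, \emph{Arch. Ration. Mech. Anal.} \textbf{205} (2012), 345--394.
\bibitem{BB} R. Ba\~nuelos, K. Bogdan, Symmetric stable processes in cones, \emph{Potential Anal.} \textbf{21} (2004), 263--288.
\bibitem{BQ} R. Biswas, A. Quaas, Fundamental solutions of the fractional $p$-Laplacian in cone-like domains, with applications to Liouville-type theorems and global H\"older regularity, preprint (2026), arXiv:2611.07157.
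\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, Amsterdam, 2001, 439--455.
\bibitem{BF} L. Brasco, G. Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, \emph{Kodai Math. J.} \textbf{37} (2014), 769--799.
\bibitem{BMS} L. Brasco, S. Mosconi, M. Squassina, Optimal decay of extremals for the fractional Sobolev inequality, \emph{Calc. Var. Partial Differential Equations} \textbf{55} (2016), Article 23.
\bibitem{DQ} L. M. Del Pezzo, A. Quaas, A Hopf's lemma and a strong minimum principle for the fractional $p$-Laplacian, \emph{J. Differential Equations} \textbf{263} (2017), 765--778.
\bibitem{DQ2} L. M. Del Pezzo, A. Quaas, The fundamental solution of the fractional $p$-Laplacian, \emph{NoDEA Nonlinear Differential Equations Appl.} \textbf{33} (2026), Article 62.
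\bibitem{FS} R. L. Frank, R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities, \emph{J. Funct. Anal.} \textbf{255} (2008), 3407--3430.
\bibitem{IMS} A. Iannizzotto, S. Mosconi, M. Squassina, Global H\"older regularity for the fractional $p$-Laplacian, \emph{Rev. Mat. Iberoam.} \textbf{32} (2016), 1353--1392.
\bibitem{KKL} J. Korvenp\"a\"a, T. Kuusi, E. Lindgren, Equivalence of solutions to fractional $p$-Laplace type equations, \emph{J. Math. Pures Appl.} \textbf{132} (2019), 1--26.
\bibitem{KR} M. G. Krein, M. A. Rutman, Linear operators leaving invariant a cone in a Banach space, \emph{Uspekhi Mat. Nauk} \textbf{3} (1948), no.~1, 3--95.
\bibitem{LW} J. Li, Z. Wang, Strong comparison principles for the homogeneous fractional $p$-Laplace equation and applications, preprint (2026), arXiv:2612.16154.
\bibitem{NPQ} G. Nornberg, D. dos Prazeres, A. Quaas, Fundamental solutions and critical Lane--Emden exponents for nonlinear integral operators in cones, \emph{J. Funct. Anal.} \textbf{287} (2024), Article 110487.
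\bibitem{Nystrom} K. Nystr\"om, Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains, preprint (2026), arXiv:2610.21689.
\bibitem{PV} A. Porretta, L. V\'eron, Separable $p$-harmonic functions in a cone and related quasilinear equations on manifolds, \emph{J. Eur. Math. Soc.} \textbf{11} (2009), 1285--1305.
\bibitem{Tolksdorf} P. Tolksdorf, On the Dirichlet problem for quasilinear equations in domains with conical boundary points, \emph{Comm. Partial Differential Equations} \textbf{8} (1983), 773--817.
\end{thebibliography}
}
\end{document}
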